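\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qph}{\mathbf{Q}_{p^h}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\dsen}{\mathrm{D}_{\mathrm{Sen}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tors}{\mathrm{tors}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
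\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Coherent $B$-pairs and $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which coherent $B$-pairs are quotients of $p$-adic
representations. It follows that every generalized $(\phi,\Gamma)$-module over
the Robba ring is a quotient of a free one, contrary to an expectation of
Kedlaya, and even of a twist of an \'etale one. The corresponding statement for
coherent $B$-pairs holds exactly when the residue field is perfect. In that
case, we also show that every free $\bdr^+$-representation comes from a
$p$-adic representation of an open subgroup.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
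\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, whose
residue field $k$ has characteristic $p>0$ and satisfies $[k:k^p]=p^d<\infty$.
Let $G_K=\Gal(\Kbar/K)$, let $C$ be the completion of $\Kbar$, and let
$\bdr^+$, $\bdr=\bdr^+[1/t]$ and $\be=\bcris^{\phi=1}$ be Fontaine's rings
attached to $C$. A $p$-adic representation $V$ of $G_K$, always of finite
dimension over $\Qp$, gives rise to a \emph{$B$-pair}
$W(V)=(\be\otimes_{\Qp}V,\bdr^+\otimes_{\Qp}V)$. The $B$-pairs were introduced
by Berger \cite{Ber08}, who showed that for $k$ perfect they are equivalent to
the $(\phi,\Gamma)$-modules over the Robba ring. They are also the equivariant
vector bundles on the curve of Fargues and Fontaine \cite{FF}.

These categories lack cokernels, and there are two ways of adding them. Liu
\cite{Liu} uses the \emph{generalized} $(\phi,\Gamma)$-modules, which are
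finitely presented rather than free. Kedlaya \cite{Ked} uses only the quotients
of free $(\phi,\Gamma)$-modules. He states there that he expects his category
to be strictly smaller than Liu's, but has no example. In geometric terms, the
question is whether every equivariant coherent sheaf on the curve is a quotient
of an equivariant vector bundle.

We answer a more precise question: which objects are quotients of some $W(V)$?
A \emph{coherent $B$-pair} $W=(W_e,W^+)$ is defined like a $B$-pair, except
that the $\bdr^+$-module $W^+$ may have torsion. Its torsion-free quotient has
Harder--Narasimhan \emph{slopes}, and its torsion part has Sen \emph{weights},
which are elements of $\Kbar$. Let $k^{p^\infty}=\bigcap_n k^{p^n}$, let $F\subset K$ be
the fraction field of the ring of Witt vectors of $k^{p^\infty}$, and let $P$ be
the algebraic closure of $F$ in $\Kbar$. If $k$ is perfect, then $P=\Kbar$.

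\begin{main}
A coherent $B$-pair is a quotient of $W(V)$, for some $p$-adic representation
$V$ of $G_K$, if and only if its slopes are $\geq 0$ and the weights of its
torsion part belong to $P$.
\end{main}

The global sections of a coherent $B$-pair usually form an
infinite-dimensional representation of $G_K$. The point of the proof is that
the sections whose orbit spans a finite-dimensional space can be lifted along
any surjection whose kernel has slopes $\geq 0$. Since twisting shifts the
slopes, we obtain the answer to Kedlaya's question. His expectation fails in
the setting in which it was made, and becomes true for imperfect residue fields.

\begin{main}
Every coherent $B$-pair is a quotient of a $B$-pair if and only if $k$ is
perfect. If $K$ is a finite extension of $\Qp$, then every generalized
$(\phi,\Gamma)$-module is a quotient of $t^n\DD(V)$ for some $n\geq 0$, where
$\DD(V)$ is the \'etale $(\phi,\Gamma)$-module of a $p$-adic representation $V$.
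\end{main}

Theorem A requires $p$-adic representations having any given element of $P$ as
a weight. When $K$ is finite over $\Qp$, representations of the cyclotomic
Galois group suffice, and the mere existence of a free cover is then elementary
(lemma \ref{freecover}). In general the weight is transcendental over $\Qp$,
and we construct the representations over the Robba ring. This construction
prescribes much more than the weights.

\begin{main}
Assume that $k$ is perfect, and let $Y$ be a finite free $\bdr^+$-module with a
continuous semilinear action of $G_K$. There exist a finite extension $L$ of
$K$ and an upper triangular $p$-adic representation $V$ of $G_L$ such that
$Y|_{G_L}\simeq\bdr^+\otimes_{\Qp}V$. In particular, $Y$ is a direct summand of
$\bdr^+\otimes_{\Qp}\Ind_{G_L}^{G_K}V$.
\end{main}

The covers given by theorem B may have to be very large.

\begin{main}
If $K$ is a finite extension of $\Qp$ and $n\geq 1$, then there is a
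$C$-representation of $G_K$ of dimension $2$ which is not a quotient of any
$B$-pair of rank $\leq n$.
\end{main}

Let us indicate the closest earlier work. Representations over $C$ and $\bdr$
were classified by Sen \cite{Sen} and Fontaine \cite{Fon04}. For $K$ finite
over $\Qp$, Fontaine \cite{Fon03,Fon20} and Berger \cite{Ber09} relate
$B$-pairs to almost $C$-representations. The idea of reducing objects with
slopes $\geq 0$ to torsion objects and $p$-adic representations, by extensions
and direct summands, comes from that work. The restriction on the weights for
$k$ imperfect is the analogue of Shimizu's theorem \cite{Shi} that the weights
of a local system on a smooth connected rigid variety are constant.

\section{Background and first lemmas}

This chapter collects what we need about $B$-pairs, Sen's theory and the Robba
ring. The letter $L$ always denotes a finite extension of $K$; it satisfies the
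same hypotheses as $K$. We write $\chi$ for the cyclotomic character and
$\ell=\log\chi$. Cohomology is continuous cohomology.

\subsection{Coherent $B$-pairs}\label{subcoh}
A finitely generated $\bdr^+$-module has a natural Fr\'echet topology, and its
submodules are closed. A \emph{$\bdr^+$-representation} is such a module with a
continuous semilinear action of $G_K$. Those which are killed by $t$ are the
\emph{$C$-representations}.

\begin{defi}
A \emph{coherent $B$-pair} is a pair $W=(W_e,W^+)$, where $W^+$ is a
$\bdr^+$-representation and $W_e$ is a $G_K$-stable free $\be$-submodule of
$W^+[1/t]$ such that $\bdr\otimes_{\be}W_e=W^+[1/t]$. It is a \emph{$B$-pair}
if $W^+$ is free, and it is \emph{torsion} if $W_e=0$.
\end{defi}

A morphism $W\to X$ is an equivariant linear map $W^+\to X^+$ which sends $W_e$
to $X_e$. Surjectivity and exactness are required of both components. We
identify torsion objects with $\bdr^+$-representations of finite length. Each
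$W$ is an extension of a $B$-pair by its torsion part $W_{\tors}$. Unlike
\cite{Ber08}, we do not ask that the action on $W_e$ be continuous; this will
follow from corollary \ref{resol}.

Let $H^0(W)$ be the set of elements of $W^+$ whose image in $W^+[1/t]$ lies in
$W_e$. The equalities $\be\cap\bdr^+=\Qp$ and $\be+\bdr^+=\bdr$ show that
$H^0(W(V))=V$, and that $H^0$ preserves the exactness of a short exact sequence
whose first term is $W(V)$. A morphism $W(V)\to W$ is the same thing as an
equivariant linear map $V\to H^0(W)$.

If $\lambda=a/h$ in lowest terms with $h\geq 1$, let $\OO(\lambda)$ be the
$B$-pair with $\OO(\lambda)^+=(\bdr^+)^h$ and
$\OO(\lambda)_e=\bcris^{\phi^h=p^a}$, embedded by
$x\mapsto(x,\phi(x),\dots,\phi^{h-1}(x))$. We use the following facts from
\cite[chapter 8]{FF}. If one forgets the action of $G_K$, every $B$-pair is a
direct sum of $\OO(\lambda)$'s. The $\lambda$'s which occur are its
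\emph{slopes}, and it is \emph{semistable} if there is only one. There is no
nonzero map $\OO(\lambda)\to\OO(\mu)$ if $\lambda>\mu$. The endomorphisms of
$\OO(\lambda)$ form a division algebra $\Delta_\lambda$ of dimension $h^2$ over
$\Qp$, generated by $\Qph$ and $\phi$.

The Harder--Narasimhan filtration is canonical, hence stable under $G_K$, so
every $B$-pair is a successive extension of semistable $B$-pairs. The slopes of
a coherent $B$-pair $W$ are by definition those of $W/W_{\tors}$. Replacing $W$
by $W\{n\}=(W_e,t^{-n}\bdr^+\otimes_{\bdr^+}W^+)$ adds $n$ to the slopes.

\begin{lemm}\label{semistable}
Let $\lambda=a/h$ and $L=K\cdot\Qph$, and restrict all the actions to $G_L$.
\begin{enumerate}
\item A semistable $B$-pair $S$ of slope $\lambda$ and rank $n$ is a direct
summand of $V\otimes_{\Qp}\OO(\lambda)$, where $V$ is a $p$-adic representation
of dimension $hn$.
\item If $\lambda\geq 0$, there is an exact sequence
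$0\to W(V_0)\to\OO(\lambda)\to Q\to 0$, where $Q$ is torsion and is a quotient
of $W(\Qp^h)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $V$ be the space of all maps $\OO(\lambda)\to S$, equivariant or not. It has
dimension $hn$. The action of $G_L$ on it is continuous, since
$V\subset\Hom(\OO(\lambda)^+,S^+)$. We have
$S=V\otimes_{\Delta_\lambda}\OO(\lambda)$, and $\Delta_\lambda$ commutes with
$G_L$. A separability idempotent of $\Delta_\lambda$ therefore splits
$V\otimes_{\Qp}\OO(\lambda)\to S$ equivariantly. This gives (1), which is a
variant of \cite[theorem 3.2.3]{Ber08}.

Let $t_h\in\bcris^+$ be the Lubin--Tate period of \cite[\S 9]{Col02}. It is a
unit of $\bcris$ such that $\phi^h(t_h)=pt_h$, and $G_L$ preserves
$\Qph\cdot t_h$. Put $V_0=\Qph\cdot t_h^a$, which lies in $H^0(\OO(\lambda))$
since $a\geq 0$. As in \cite[lemma 1.1.11]{Ber08}, we have
$\be\otimes_{\Qp}V_0=\bcris^{\phi^h=1}\cdot t_h^a=\OO(\lambda)_e$. So
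$W(V_0)\to\OO(\lambda)$ is injective, and its cokernel is a torsion quotient of
$(\bdr^+)^h$.
\end{proof}

\subsection{Sen's theory}\label{subsen}
Choose a Cohen subring $\OO_0\subset\OO_K$, so that $K$ is finite over
$K_0=\OO_0[1/p]$, and elements $T_1,\dots,T_d\in\OO_0$ lifting a $p$-basis of
$k$. Choose compatible systems of roots $\zeta_{p^n}$ and $T_i^{1/p^n}$, let
$K_\infty$ be the extension of $K$ that they generate, and define
$c_i:G_K\to\Zp$ by $g(T_i^{1/p^n})=\zeta_{p^n}^{c_i(g)}T_i^{1/p^n}$. The group
$\Gamma_K=\Gal(K_\infty/K)$ is open in $\Zp^d\rtimes\Zp^\times$. If $U$ is a
$C$-representation, let $\dsen(U)$ be the union of the finite-dimensional
$\Gamma_K$-stable $K$-subspaces of $U^{\Gal(\Kbar/K_\infty)}$. The following
result is due to Sen \cite{Sen} if $d=0$ and to Brinon \cite{Bri} in general.

\begin{theo}\label{senbrinon}
We have $C\otimes_{K_\infty}\dsen(U)=U$, so that $\dsen$ is an exact functor.
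The Lie algebra of $\Gamma_K$ acts on $\dsen(U)$ by $K_\infty$-linear operators
$\Theta,N_1,\dots,N_d$, where the $N_i$ are nilpotent and commute, and
$[\Theta,N_i]=N_i$. If $e\in\dsen(U)$, then for all $g$ in some open subgroup of
$G_K$,
\[ g(e)=\exp\Big(\sum_i c_i(g)N_i\Big)\exp\big(\ell(g)\Theta\big)e. \]
\end{theo}

If $\alpha\in L$ and $|\alpha\ell(g)|<p^{-1/(p-1)}$ for all $g\in G_L$, let
$C(\alpha)=C\cdot e_\alpha$ be the representation of $G_L$ given by
$g(e_\alpha)=\exp(\alpha\ell(g))e_\alpha$. Its operator $\Theta$ is $\alpha$.

If $U\neq 0$, then $\bigcap_i\ker N_i$ is nonzero and stable under $\Theta$. An
eigenvector of $\Theta$ in this space, with coefficients in $\Kbar$, spans a
copy of some $C(\alpha)$ for an open subgroup. By induction, every
$\bdr^+$-representation of finite length becomes, on a small enough open
subgroup, a successive extension of $C(\alpha)$'s. These $\alpha$'s are its
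\emph{weights}. They are well defined by the Jordan--H\"older theorem.

We say that a vector in a representation of $G_K$ is \emph{finite} if its orbit
spans a finite-dimensional $\Qp$-vector space. It is enough to check this for
an open subgroup.

\begin{lemm}\label{cocycles}
Let $U$ be a $C$-representation of $G_K$.
\begin{enumerate}
\item Every class in $H^1(G_K,U)$ is represented by a cocycle whose values span
a finite-dimensional $\Qp$-vector space.
\item If no weight of $U$ is $0$ or $1$, then $H^1(G_K,U)=0$. If $k$ is
perfect, it is enough that no weight be $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
A class corresponds to an extension $0\to U\to E\to C\to 0$, and its cocycles
are the maps $g\mapsto g(e)-e$ where $e$ lifts $1$. Take $e\in\dsen(E)$ in the
generalized kernel of $\Theta$. Only finitely many of the vectors
$N_1^{a_1}\cdots N_d^{a_d}\Theta^be$ are nonzero. By theorem \ref{senbrinon},
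their $\Qp$-span contains the orbit of $e$ under an open subgroup. So $e$ is
finite, which proves (1).

Restriction to an open subgroup is injective on $H^1$, so for (2) we may assume
that $U=C(\alpha)$. The eigenvalues of $\Theta$ on $\dsen(E)$ are then $0$ and
$\alpha\neq 0$, and $\Theta e=0$. If $d\geq 1$, then $\Theta N_ie=N_ie$, whence
$N_ie=0$ since $\alpha\neq 1$. Thus $e$ is fixed by an open subgroup and the
class is zero.
\end{proof}

If $Y$ is a $\bdr^+$-representation such that (2) applies to $t^iY/t^{i+1}Y$
for all $i\geq 0$, then $H^1(G_K,Y)=0$ by successive approximation.

\subsection{The Robba ring}\label{subrobba}
In this paragraph $k$ is perfect, and $K_m=K(\zeta_{p^m})$ for $m\geq 1$. We refer to
\cite[\S\S 2, 4 and 5]{Ber02} for the following facts.

The Robba ring $\RR=\mathbf{B}^\dagger_{\mathrm{rig},K}$ consists of the
Laurent series in a variable $X_K$, with coefficients in a finite unramified
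extension $K_0'$ of $K_0$, which converge on some annulus
$\rho\leq|X_K|<1$. The map $\phi$ acts on $K_0'$ by the Frobenius $\sigma$, and
$\phi(X_K)/X_K^p$ is a bounded series congruent to $1$ modulo $p$. The ring
$\RR$ contains $t$, and $dt$ is a basis of its module of continuous
differentials. We write $df=\partial(f)\,dt$. The Lie algebra of $\Gamma_K$ acts
by $\nabla=t\partial$: on each closed annulus, $g=\exp(\ell(g)\nabla)$ for $g$
close enough to $1$.

For $n\gg 0$, let $\RR_n=\mathbf{B}^{\dagger,p^{n-1}(p-1)}_{\mathrm{rig},K}$, so
that $\RR=\bigcup_n\RR_n$ and $\phi(\RR_n)\subset\RR_{n+1}$. For $m\geq n$ there
are equivariant maps $\iota_m:\RR_n\to K_m[\![t]\!]$ such that
$\iota_{m+1}\circ\phi=\iota_m$. They identify the $K_m[\![t]\!]$ with the
completed local rings at the zeros of $t$. As the annulus is quasi-Stein, we
get for every $s\geq 1$
\begin{equation}\label{interp}
\RR_n/t^s\RR_n=\prod_{m\geq n}K_m[t]/t^s.
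\end{equation}

By \cite[theorem 2.2.7]{Ber08}, there is an equivalence $\DD\mapsto W(\DD)$ from
the free $(\phi,\Gamma)$-modules over $\RR$ to the $B$-pairs for which the
action on $W_e$ is continuous. It changes the sign of the slopes, and
$W(t^n\DD)=W(\DD)\{-n\}$. The \'etale modules are those which correspond to the
$W(V)$'s \cite[proposition 2.2.9]{Ber08}; we write $\DD(V)$ for them. The
functor $V\mapsto\DD(V)$ is exact, and an extension of \'etale modules is
\'etale \cite[lemma 1.2.3]{Ber08}.

Let $\DD_n$ be the $\RR_n$-span of a basis of $\DD(V)$. If $n\gg 0$, it is stable
under $\Gamma_K$, and for $m\geq n$ there are equivariant semilinear maps
$\iota_m:\DD_n\to\bdr^+\otimes_{\Qp}V$. They send the basis to a $\bdr^+$-basis
and satisfy $\iota_{m+1}\circ\phi=\iota_m$.

\section{The weights of $p$-adic representations}

We show in this chapter that the weights of $p$-adic representations are
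exactly the elements of $P$. Theorem C is proved along the way.

\subsection{Lifting of extensions}\label{sublift}
Assume in this paragraph that $k$ is perfect and that $\Gamma_K\simeq\Zp$, with
topological generator $\gamma$. The next lemma is a vanishing statement for the
$H^2$ of Herr's complex. Its proof combines the operator $\nabla/(\gamma-1)$ of
\cite{Ber03} with residues, in the manner of \cite{Col08} and \cite{Liu}.

\begin{lemm}\label{htwo}
If $j\leq 0$ and $r+j\geq 1$, then $\mathrm{E}=t^r\DD(\Qp(j))$ satisfies
$\mathrm{E}=(\phi-1)\mathrm{E}+(\gamma-1)\mathrm{E}$.
\end{lemm}

\begin{proof}
Let $s=r+j$ and $q=p^{-j}$. If $e$ is a basis of $\Qp(j)$, then $t^{-j}e$ is
fixed by $\gamma$, and $\phi$ multiplies it by $q$. We must therefore show that
\[ t^s\RR=(q\phi-1)t^s\RR+(\gamma-1)t^s\RR. \]

We first check that $t^s\partial^s\RR\subset(\gamma-1)\RR$. On each closed
annulus, the operators $p^{-1}\sum_{i<p}\gamma^{ip^n}$ tend to $1$ in norm. Their
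partial products $p^{-n}\sum_{i<p^n}\gamma^i$ thus converge to an operator $I$
on $\RR$, and $(\gamma-1)I=\ell(\gamma)\nabla$. The inclusion follows, since
$t^s\partial^s=\nabla(\nabla-1)\cdots(\nabla-s+1)$.

The residue map $\res:\RR\,dt\to K_0'$ is surjective with kernel $d\RR$. The form
$\phi(dX_K/X_K)-p\,dX_K/X_K$ is exact, so $\res\circ\phi=p\sigma\circ\res$. For
$w\in t^s\RR$ and $1\leq i\leq s$, put $\rho_i(w)=\res(t^{-i}w\,dt)$. The formula
$\res(t^a\partial(f)\,dt)=-a\res(t^{a-1}f\,dt)$ shows, by induction on $s$, that
\[ (\rho_1,\dots,\rho_s):t^s\RR\to(K_0')^s \]
is surjective with kernel $t^s\partial^s\RR$. Moreover
$\rho_i(q\phi(w))=qp^i\sigma(\rho_i(w))$, and $qp^i\sigma-1$ is bijective on
$K_0'$ because $|qp^i|<1$. Every $w\in t^s\RR$ can therefore be written as
\[ w=(q\phi-1)z+(\gamma-1)x,\qquad z\in t^s\RR,\quad x\in\RR. \]

It remains to move $x$ into $t^s\RR$. Take $n$ such that $x\in\RR_n$ and
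$(\gamma-1)x\in t^s\RR_n$. For $m\geq n$, the image of $x$ in $K_m[t]/t^s$ is
fixed by $\Gamma_K$, so it is an element $a_m$ of $K$. Put $b_n=0$ and
$b_m=qb_{m-1}-a_m$ for $m>n$. By \eqref{interp}, there is $b\in\RR_n$ with
images $(b_m)_m$. Again by \eqref{interp}, both $(\gamma-1)b$ and
$x'=x-(q\phi-1)b$ lie in $t^s\RR$, and we have
$w=(q\phi-1)(z+(\gamma-1)b)+(\gamma-1)x'$.
\end{proof}

\begin{prop}\label{lift}
If $V$ is a successive extension of representations $\Qp(j)$ with $j\leq 0$,
then the map $H^1(G_K,V)\to H^1(G_K,\bdr^+\otimes_{\Qp}V)$ is surjective.
\end{prop}

\begin{proof}
Choose $r$ such that $r+j\geq 1$ for all the $j$'s which occur, and put
$M=(\bdr^+/t^r)\otimes_{\Qp}V$. By lemma \ref{cocycles},
$H^1(G_K,t^r\bdr^+\otimes_{\Qp}V)=0$. It is thus enough to lift a class
$\xi\in H^1(G_K,M)$.

Let $\DD=\DD(V)$. Choose a basis $(e_i)$ of $\DD$ adapted to the filtration of $V$,
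whose elements lift bases of the graded pieces $\Qp(j)$. For $m\geq n\gg 0$, let
$\Lambda_m\subset M$ be the $K_m[t]/t^r$-span of the $\iota_m(e_i)$. We have
$\Lambda_m\subset\Lambda_{m+1}$, and $\DD_n/t^r\DD_n=\prod_{m\geq n}\Lambda_m$ by
\eqref{interp}.

An element $c\in\Lambda_n$ defines a cocycle
$\gamma^a\mapsto\frac{\gamma^a-1}{\gamma-1}c$ on $\Gamma_K$, hence a class
$[c]\in H^1(G_K,M)$. We claim that every class is of this form. The basis
$(t^a\iota_n(e_i))$ gives compatible filtrations on $\Lambda_n$ and $M$, whose
graded pieces are inclusions $K_n\otimes\Qp(b)\subset C\otimes\Qp(b)$. By Tate's
theorem \cite{Tat}, $H^1(G_K,C\otimes\Qp(b))$ is zero if $b\neq 0$ and is
$K\cdot\ell$ if $b=0$. So the claim holds on each graded piece. It follows for
$M$ by subtracting classes $[c]$, one step of the filtration at a time.

Write $\xi=[c]$, and take $y\in\DD_n$ whose image in $\Lambda_m$ is $c$ for all
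$m\geq n$. Then $(\phi-1)y\in t^r\DD$. By lemma \ref{htwo} and induction on
$\dim V$, there are $x,z\in t^r\DD$ such that
$(\phi-1)y=(\phi-1)z+(\gamma-1)x$. Replacing $y$ by $y-z$ and increasing $n$, we
may assume that $(\phi-1)y=(\gamma-1)x$. The formulas
\[ \phi(e)=e+x,\qquad\gamma^a(e)=e+\frac{\gamma^a-1}{\gamma-1}y \]
then make $\DD\oplus\RR e$ into a $(\phi,\Gamma)$-module. It is an extension of
\'etale modules, so it is $\DD(V')$ for an extension $V'$ of $\Qp$ by $V$. For
$m\gg 0$, the vector $\iota_m(e)\in\bdr^+\otimes_{\Qp}V'$ lifts $1$, and its
cocycle modulo $t^r$ is the one defined by $c$. The class of $V'$ therefore
maps to $\xi$.
\end{proof}

\subsection{Representations over $\bdr^+$}
We first deduce the existence of characters of any weight in $P$. The residue
field is arbitrary in the next statement.

\begin{prop}\label{characters}
If $\alpha\in P$, then there exist $L$ and a continuous character
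$\eta:G_L\to\Qp^\times$ such that $C\otimes_{\Qp}\Qp(\eta)\simeq C(\alpha)$.
\end{prop}

\begin{proof}
The group $G_K$ maps to $\Gal(P/F)$, and the completion of $P$ is contained in
$C$. We may thus replace $K$ by a finite extension of $F$, and assume that $k$
is perfect, that $\alpha\in K$ and that $\Gamma_K\simeq\Zp$. Then
$K\subset\bdr^+$, and $\alpha\ell$ defines a class in $H^1(G_K,\bdr^+)$.
Proposition \ref{lift} gives a continuous homomorphism $\nu:G_K\to\Qp$ and an
element $b\in C$ such that $\nu(g)-\alpha\ell(g)=g(b)-b$. After subtracting an
element of $\Kbar$ from $b$ and passing to an open subgroup $G_L$, we may assume
that $b$, $\nu(g)$ and $\alpha\ell(g)$ all lie in the disc of convergence of the
exponential. Then $G_L$ acts on $\exp(b)e_\alpha$ by $\eta=\exp\circ\,\nu$.
\end{proof}

\begin{theo}\label{thmC}
If $k$ is perfect and $Y$ is a free $\bdr^+$-representation of $G_K$, then there
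exist $L$ and an upper triangular $p$-adic representation $V$ of $G_L$ such that
$Y|_{G_L}\simeq\bdr^+\otimes_{\Qp}V$.
\end{theo}

\begin{proof}
Let $A$ be a set of representatives modulo $\ZZ$ of the weights of $Y/tY$. Choose
$L$ such that $\chi=\exp\circ\,\ell$ on $G_L$, such that $Y/tY$ is a successive
extension of $C(\alpha+j)$'s with $\alpha\in A$ and $j\in\ZZ$, and such that
proposition \ref{characters} gives a character $\eta_\alpha$ of $G_L$ for each
$\alpha\in A$. In particular $\Gamma_L\simeq\Zp$. Keeping $L$ and $A$ fixed, we
show by induction on the rank that any such $Y$ is isomorphic to
$\bdr^+\otimes_{\Qp}\bigoplus_{\alpha}V_\alpha(\eta_\alpha)$, where each
$V_\alpha$ is a successive extension of $\Qp(j)$'s.

Take a weight $\alpha+j$ of $Y/tY$ with $j$ maximal for this $\alpha$. Let
$\eta=\eta_\alpha\chi^j$ and $Z=\Hom(Y,\bdr^+(\eta))$. The kernel of $\Theta$ on
$\dsen(Z/tZ)$ is nonzero, and $\Gamma_L$ acts discretely on it. By Hilbert's
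theorem 90, $Z/tZ$ has a nonzero invariant vector. By the choice of $j$, zero is
not a weight of $t^iZ/t^{i+1}Z$ for $i\geq 1$, so $H^1(G_L,tZ)=0$ and this
vector lifts to an invariant of $Z$. We obtain an exact sequence
\[ 0\to Y'\to Y\to\bdr^+(\eta)\to 0, \]
where $Y'=\bdr^+\otimes_{\Qp}\bigoplus_\beta V'_\beta(\eta_\beta)$ by induction.
Its class lies in $H^1(G_L,Y'(\eta^{-1}))$. The summands with $\beta\neq\alpha$
contribute nothing, by lemma \ref{cocycles}. The remaining one is
$\bdr^+\otimes_{\Qp}V'_\alpha(-j)$, to which proposition \ref{lift} applies. The
class therefore comes from an extension $V_\alpha$ of $\Qp(j)$ by $V'_\alpha$,
and this completes the induction.
\end{proof}

Since $Y$ is a direct summand of $\Ind_{G_L}^{G_K}(Y|_{G_L})$, theorem C
follows.

\subsection{Imperfect residue fields}\label{subimp}
We now show that no weight outside $P$ can occur. The ring $\OO_0$ is formally
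\'etale over $\Zp[T_1,\dots,T_d]$ for the $p$-adic topology. It therefore carries
derivations $\partial_i=T_i\,\partial/\partial T_i$, which extend uniquely to
$K$, and a lift $\sigma$ of Frobenius such that $\sigma(T_i)=T_i^p$. We have
$\partial_i\sigma=p\sigma\partial_i$.

\begin{lemm}\label{constants}
The field $P$ is unchanged if $K$ is replaced by a finite extension. If
$\beta\in K$ is killed by all the $\partial_i$, then $\beta\in P$.
\end{lemm}

\begin{proof}
Let $k'/k$ be finite. An element of $(k')^{p^\infty}$ lies in $(k'')^{p^\infty}$
for some finite Galois extension $k''/k$, and so do its conjugates. Their
symmetric functions lie in $k\cap(k'')^{p^\infty}=k^{p^\infty}$. Thus
$(k')^{p^\infty}$ is algebraic, of bounded degree, over the perfect field
$k^{p^\infty}$. It is therefore a finite extension, which gives the first assertion.

Differentiating the minimal equation of $\beta$ over $K_0$ shows that its
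coefficients are killed by the $\partial_i$. We may thus assume that
$\beta\in\OO_0$. Write $\beta=\sum_JT^J\sigma(\beta_J)$ with
$J\in\{0,\dots,p-1\}^d$ and $\beta_J\in\OO_0$; this expression is unique. We get
$(J_i+p\partial_i)\beta_J=0$ for all $i$ and $J$. Hence $\beta=\sigma(\beta_0)$,
where $\beta_0$ is killed by the $\partial_i$. Iterating, we see that the
reduction of $\beta$ lies in $k^{p^\infty}$. Subtracting its Teichm\"uller lift,
dividing by $p$ and repeating, we find that $\beta\in F$.
\end{proof}

The next lemma is close to Hyodo's computation \cite{Hyo} of the cohomology of
$C(1)$. We deduce it from theorem \ref{senbrinon}.

\begin{lemm}\label{additive}
If $\beta\in K$ and the cocycle $\beta\ell:G_K\to C$ lifts to a continuous
cocycle $a:G_K\to\bdr^+/t^2$, then $\beta\in P$.
\end{lemm}

\begin{proof}
Let $\theta:\mathbf{A}_{\inf}\to\OO_C$ be Fontaine's map. By formal \'etaleness,
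the inclusion $\OO_0\to\OO_C$ lifts to a ring map
$s:\OO_0\to\mathbf{A}_{\inf}/(\ker\theta)^2$ which sends $T_i$ to the
Teichm\"uller lift of $(T_i^{1/p^n})_n$. By Hensel's lemma, $s$ extends to a lift
$K\to\bdr^+/t^2$. If $g\in G_K$, then $g\circ s-s$ is a derivation $K\to Ct$
which is bounded on $\OO_0$ and sends $T_i$ to $c_i(g)T_it$. Hence
\[ z(g):=g(s(\beta))-s(\beta)=\sum_ic_i(g)\partial_i(\beta)\,t. \]
Put $b(g)=a(g)-s(\beta)\ell(g)\in Ct$. Then
$b(gh)=b(g)+g(b(h))+\ell(h)z(g)$, so the formulas
\[ g(t)=\chi(g)t,\qquad g(u)=u+z(g),\qquad g(e)=e+\ell(g)u+b(g) \]
define a $C$-representation $U=Ct\oplus Cu\oplus Ce$.

The vectors $t$ and $u$ lie in $\dsen(U)$, and $\Theta t=t$, $\Theta u=0$ and
$N_iu=\partial_i(\beta)t$. In $\dsen(U/Ct)$ we have $\Theta e=u$. The generalized
kernel of $\Theta$ in $\dsen(U)$ maps isomorphically onto $\dsen(U/Ct)$, so it
contains a vector $e'$ such that $\Theta e'=u$. The vector $N_ie'$ lies in the
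generalized eigenspace of $\Theta$ for the eigenvalue $1$, which is the line
$K_\infty t$. Therefore
\[ \partial_i(\beta)t=N_i\Theta e'=(\Theta-1)N_ie'=0, \]
and lemma \ref{constants} applies.
\end{proof}

\begin{prop}\label{necessary}
If $M$ is a $\bdr^+$-representation which is free over $\bdr^+/t^2$, then the
weights of $M/tM$ belong to $P$.
\end{prop}

\begin{proof}
By lemma \ref{constants} we may enlarge $K$ at will, and we assume that
$U=M/tM$ is a successive extension of $C(\alpha)$'s. Fix a weight $\alpha$. By
lemma \ref{cocycles}, there are no nontrivial extensions between
representations whose weights are distinct modulo $\ZZ$. So $U=U_1\oplus U_2$,
where the weights of $U_1$ lie in $\alpha+\ZZ$ and those of $U_2$ do not.

Lift the projector onto $U_1$ to an idempotent $\pi\in\End(M)$. Since
$g\pi g^{-1}$ is another such lift, the cocycle $g\mapsto g\pi g^{-1}-\pi$ takes
its values in $t\cdot(\Hom(U_1,U_2)\oplus\Hom(U_2,U_1))$. By lemma
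\ref{cocycles}, it is the coboundary of an element $b$ of that space. Then
$\pi-b$ is an equivariant idempotent, and its image $M_1$ is a free module which
lifts $U_1$.

We have $\det U_1\simeq C(\beta)$ with $\beta\in\dim(U_1)\alpha+\ZZ$. In a
suitable basis, the action on $\det M_1$ is given by a cocycle
$G_K\to(\bdr^+/t^2)^\times$ which lifts $\exp(\beta\ell)$. On an open subgroup,
its logarithm converges and is an additive cocycle which lifts $\beta\ell$. By
lemma \ref{additive}, $\beta\in P$, and so $\alpha\in P$.
\end{proof}

\section{The quotients of $p$-adic representations}

This chapter contains the proofs of theorems A, B and D, in that order.

\subsection{Finite sections}\label{subfin}
Let $H^0(W)^{\fin}$ be the space of finite vectors of $H^0(W)$. It is the union of
the $p$-adic representations contained in $H^0(W)$, and it does not change if
$G_K$ is replaced by an open subgroup.

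\begin{defi}
A coherent $B$-pair $W$ is \emph{generated} if it is a quotient of some $W(V)$,
that is, if $H^0(W)^{\fin}$ generates both $W_e$ and $W^+$. It is \emph{acyclic}
if, for every exact sequence $0\to W\to E\to W(V)\to 0$, the map
$H^0(E)^{\fin}\to V$ is surjective.
\end{defi}

Each of these properties holds for $G_K$ as soon as it holds for an open
subgroup.

\begin{lemm}\label{formal}
Let $0\to W'\to W\to W''\to 0$ be an exact sequence with $W'$ acyclic.
\begin{enumerate}
\item The map $H^0(W)^{\fin}\to H^0(W'')^{\fin}$ is surjective.
\item If $W'$ and $W''$ are generated, then so is $W$.
\item If $W''$ is acyclic, then so is $W$.
\end{enumerate}
Moreover, both properties pass to direct summands.
\end{lemm}

\begin{proof}
If $V\subset H^0(W'')$ is a $p$-adic representation, then the fibre product
$W\times_{W''}W(V)$ is an extension of $W(V)$ by $W'$. This gives (1), which
implies (2). For (3), let $E$ be an extension of $W(V)$ by $W$, and apply (1) to
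$E\to E/W'$ and to $E/W'\to W(V)$.

A direct summand of a generated object is a quotient of it. If $W_1\oplus W_2$ is
acyclic and $E$ is an extension of $W(V)$ by $W_1$, we apply the definition to
$E\oplus W_2$ and project to $E$.
\end{proof}

\begin{prop}\label{basic}
The $B$-pairs $W(V_0)$ and the torsion objects are acyclic. A torsion object
whose weights belong to $P$ is generated.
\end{prop}

\begin{proof}
If $E$ is an extension of $W(V)$ by $W(V_0)$, then $H^0(E)$ is an extension of
$V$ by $V_0$, and all its vectors are finite.

By lemma \ref{formal}, the acyclicity of torsion objects reduces to that of a
$C$-representation $U$. If $E$ is an extension of $W(V)$ by $U$, then $H^0(E)$ is
the inverse image of $V$ in $E^+$, so it is an extension of $V$ by $U$. A linear
section $s:V\to H^0(E)$ gives a continuous cocycle $g\mapsto gsg^{-1}-s$ with
values in the $C$-representation $\Hom_{\Qp}(V,U)$. By lemma \ref{cocycles}, we
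can choose $s$ so that the maps $gsg^{-1}$ span a finite-dimensional
$\Qp$-vector space. Then $s(V)\subset H^0(E)^{\fin}$.

Finally, if $\alpha\in P$, then $C(\alpha)$ has a nonzero finite vector by
proposition \ref{characters}, so it is generated. The last assertion follows by
passing to an open subgroup and using lemma \ref{formal}.
\end{proof}

\begin{theo}\label{thmA}
A coherent $B$-pair $W$ with slopes $\geq 0$ is acyclic. A coherent $B$-pair $W$
is generated if and only if its slopes are $\geq 0$ and the weights of
$W_{\tors}$ belong to $P$.
\end{theo}

\begin{proof}
Let $S$ be a semistable $B$-pair of slope $\lambda\geq 0$. By lemma
\ref{semistable}, it is, for an open subgroup, a direct summand of an extension
\[ 0\to W(V\otimes_{\Qp}V_0)\to V\otimes_{\Qp}\OO(\lambda)
\to V\otimes_{\Qp}Q\to 0. \]
The two ends are generated, and they are acyclic by proposition \ref{basic}. By
lemma \ref{formal}, $S$ is acyclic and generated. If $W$ has slopes $\geq 0$,
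then it is a successive extension of $W_{\tors}$ and of such objects $S$. So $W$
is acyclic, and it is generated if the weights of $W_{\tors}$ belong to $P$.

Conversely, suppose that $W$ is a quotient of a $B$-pair $X$. For $r\gg 0$,
$W_{\tors}$ embeds in $W^+/t^rW^+$, which is a quotient of $X^+/t^rX^+$. The
weights of $W_{\tors}$ therefore differ by integers from weights of $X^+/tX^+$,
and they belong to $P$ by proposition \ref{necessary}. If $X=W(V)$, then $X$ has
no nonzero map to $\OO(\lambda)$ for $\lambda<0$, so the slopes of $W$ are
$\geq 0$.
\end{proof}

\subsection{Resolutions}

\begin{coro}\label{resol}
A coherent $B$-pair $W$ is a quotient of a $B$-pair if and only if the weights
of $W_{\tors}$ belong to $P$. In that case, for every $n\gg 0$, it is a quotient
of $W(V)\{-n\}$ for some $V$. This holds for all $W$ if and only if $k$ is
perfect.
\end{coro}

\begin{proof}
We have just seen that the condition is necessary. If it holds, then theorem
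\ref{thmA} applies to $W\{n\}$ for $n\gg 0$. If $k$ is perfect, then $P=\Kbar$.
Suppose that $k$ is not perfect. An element of $k$ which is algebraic over
$k^{p^\infty}$ lies in a perfect subfield of $k$, so it is a $p$-th power. Hence
$T_1\notin P$, and for $a\gg 0$ the representation $C(p^aT_1)$ of $G_K$ is not a
quotient of a $B$-pair.
\end{proof}

\begin{rema}
If $W$ is a $B$-pair, then $W_e$ is thus a quotient of some
$\be\otimes_{\Qp}V$, and by duality it embeds in another. It need not be of that
form itself, even for an open subgroup, by the example of Kedlaya and Liu given
in \cite[remark 3.1.7]{Ber08}.
\end{rema}

In the rest of the article, $K$ is a finite extension of $\Qp$. A
\emph{generalized $(\phi,\Gamma)$-module} is a finitely presented $\RR$-module
$\DD$, with an isomorphism $\phi^*\DD\to\DD$ and a continuous semilinear action of
$\Gamma_K$ commuting with it. We recall two facts from \cite{Liu}. First, the
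torsion of $\DD$ is killed by a power $t^r$ of $t$, so that $t^r\DD$ is a free
$(\phi,\Gamma)$-module. Second, a generalized $(\phi,\Gamma)$-module $\mathrm{S}$
killed by $t^r$ comes, for $n\gg 0$, from an $\RR_n$-module $\prod_{m\geq n}S_m$.
Here $S_m$ is a finite $K_m[t]/t^r$-module with a continuous action of
$\Gamma_K$, and $\phi$ is given by equivariant maps $S_m\to S_{m+1}$ which induce
isomorphisms $K_{m+1}\otimes_{K_m}S_m\simeq S_{m+1}$.

\begin{lemm}\label{freecover}
Every generalized $(\phi,\Gamma)$-module $\DD$ is a quotient of a free one.
\end{lemm}

\begin{proof}
Take $\mathrm{S}=\DD/t^r\DD$ in the above, and view $V=S_n$ as a
finite-dimensional $\Qp$-representation of $\Gamma_K$. The diagonal map
$V\to\prod_{m\geq n}S_m$ is equivariant, and its image in $\mathrm{S}$ is fixed by
$\phi$. Since $V$ generates each $S_m$, it follows from \eqref{interp} that
$\RR\otimes_{\Qp}V\to\mathrm{S}$ is surjective. The fibre product
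$\DD\times_{\mathrm{S}}(\RR\otimes_{\Qp}V)$ then surjects onto $\DD$. It is an
extension of $\RR\otimes_{\Qp}V$ by $t^r\DD$, hence a free $(\phi,\Gamma)$-module.
\end{proof}

\begin{theo}
Every generalized $(\phi,\Gamma)$-module is a quotient of $t^n\DD(V)$, for some
$n\geq 0$ and some $p$-adic representation $V$ of $G_K$.
\end{theo}

\begin{proof}
By lemma \ref{freecover}, we may assume that the module $\DD$ is free. Corollary
\ref{resol} gives a surjection $W(V)\{-n\}\to W(\DD)$, which comes from a map
$t^n\DD(V)\to\DD$. The image $\DD'$ of this map is finitely generated and
torsion-free over the B\'ezout ring $\RR$, so it is a free $(\phi,\Gamma)$-module.
The map $W(\DD')\to W(\DD)$ is injective, and it is surjective because our
surjection factors through it. Hence $\DD'=\DD$.
\end{proof}

Together with corollary \ref{resol}, this proves theorem B.

\subsection{The size of the resolutions}
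Theorem D results from the two statements below, since the weights of a
$C$-representation which is a quotient of a $B$-pair $X$ are weights of
$X^+/tX^+$.

\begin{lemm}
The weights of $X^+/tX^+$, where $X$ runs through the $B$-pairs of rank $\leq n$,
form a bounded subset of $\Kbar$.
\end{lemm}

\begin{proof}
The weights of $\OO(\lambda)^+/t$ are zero. By the Harder--Narasimhan filtration
and lemma \ref{semistable}, it is enough to bound the weights of the $p$-adic
representations $V$ of dimension $\leq n^2$ of $G_{K\cdot\Qph}$, for $h\leq n$. A
finite extension of $\Qp$ has finitely many extensions of each degree. So there
is one finite Galois extension $L$ such that $G_L$ acts trivially on $T/12pT$,
for every stable lattice $T$ in every such $V$.

By \cite[proposition 4.1.2]{BC}, there is then an $m$, depending only on $L$,
with the following property. The Sen module of $V|_{G_L}$ has a basis in which
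every $\gamma\in\Gamma_L$ acts by a matrix $M_\gamma$ with entries in
$L(\zeta_{p^m})$ and $|M_\gamma-1|<p^{-1/(p-1)}$. Fix $\gamma$ of infinite order
acting trivially on $L(\zeta_{p^m})$. The matrix of $\Theta$ is
$\log(M_\gamma)/\ell(\gamma)$, so the weights have absolute value at most
$|\ell(\gamma)|^{-1}$.
\end{proof}

\begin{prop}
There are $C$-representations of $G_K$ of dimension $2$ with arbitrarily large
weights.
\end{prop}

\begin{proof}
This can be read off from the classification in \cite{Fon04}; here is a direct
construction. Let $L/K$ be quadratic, and take $\alpha\in L$, as large as we
like, with $\operatorname{Tr}_{L/\Qp}(\alpha)=0$. Let $\gamma$ be a topological
generator of the Galois group of the cyclotomic $\Zp$-extension of $L$, and let
$L^{(m)}$ be its layer of degree $p^m$. For $m\gg 0$, the element
$u=\exp(p^m\alpha\ell(\gamma))$ of $L^\times$ is defined, and its norm to $\Qp$ is
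$1$. By local class field theory, its Artin symbol is trivial on
$L\cdot\Qp^{\mathrm{ab}}$, so $u$ is the norm of some $v\in L^{(m)}$.

The formula $\gamma(e)=ve$ defines a continuous semilinear action on $L^{(m)}e$,
because $\gamma^{p^m}$ acts by the principal unit $u$. Then $Ce$ is a
$C$-representation of $G_L$ of weight $\alpha$. Its induction to $G_K$ has
dimension $2$, and $\alpha$ is one of its weights.
\end{proof}

\appendix

\section{Index of notation}

Each symbol is listed under the place where it is introduced.

Introduction: $K$, $k$, $d$, $G_K$, $C$, $\be$, $W(V)$, $k^{p^\infty}$, $F$, $P$.

\S 1: $L$, $\chi$, $\ell$.

\S\ref{subcoh}: $W_e$, $W^+$, $W_{\tors}$, $H^0(W)$, $\OO(\lambda)$,
$\Delta_\lambda$, $W\{n\}$, $t_h$.

\S\ref{subsen}: $\OO_0$, $K_0$, $T_i$, $c_i$, $K_\infty$, $\Gamma_K$, $\dsen$,
$\Theta$, $N_i$, $C(\alpha)$.

\S\ref{subrobba}: $K_m$, $\RR$, $K_0'$, $\sigma$, $\partial$, $\nabla$, $\RR_n$,
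$\iota_m$, $W(\DD)$, $\DD(V)$.

\S\ref{subimp}: $\partial_i$.

\S\ref{subfin}: $H^0(W)^{\fin}$.

\end{document}
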